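\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Fm}{\mathcal F_m}
\newcommand{\AG}{A_{\mathrm{AG}}}
\newcommand{\AR}{A_{\mathrm R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Exact Bloch and Landau constants for truncated discs]
{The Ahlfors--Grunsky and Rademacher constants are exact for truncated discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a point $p$ on the boundary of a disc of radius $R$, and discard the part
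of the disc at distance at least $\sqrt3R$ from $p$.  The remaining lens has
$89\%$ of the area of the disc and two thirds of its circumference.  We solve
the problems of Bloch and Landau for this shape, with $p$ required to be a
singular point of the inverse function.  The exact constants are
\[
 \frac{\Gamma(1/3)\Gamma(11/12)}{\Gamma(1/4)\sqrt{1+\sqrt3}}=0.47186\ldots,
 \qquad
 \frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.54325\ldots,
\]
and the functions of Ahlfors--Grunsky and of Rademacher are the only
extremals.  These are the values that were conjectured for full discs, where
the first is now known to be wrong and the second is open.  The result belongs
to a family of covering theorems which holds for every ramification order, is
sharp for each of the three regular tilings of the plane, and has Ahlfors'
bounds as a limiting case.  The proof uses an ultrahyperbolic metric built from
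pairs of singular points, and involves no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be holomorphic and non-constant on the unit disc $\D$.  An
\emph{inverse branch} of $f$ on a plane domain is a holomorphic map $\varphi$
into $\D$ with $f\circ\varphi=\mathrm{id}$.  Write $r(f)$ for the supremum of
the radii of discs that carry an inverse branch, and $\lambda(f)$ for the
inradius of $f(\D)$.  For $m\in\{2,3,\ldots,\infty\}$, let $\Fm$ consist of the
functions whose local degree at every critical point is at least $m$.  Thus
$\mathcal F_2$ imposes no restriction and $\mathcal F_\infty$ is the locally
univalent class.  Put
\[
 B_m=\inf\{r(f):f\in\Fm,\ f'(0)=1\},\qquad L=\inf\{\lambda(f):f'(0)=1\}.
\]
Then $B_2$ is Bloch's constant, $B_\infty$ is the locally univalent Bloch
constant and $L$ is Landau's constant.  The intermediate $B_m$ were studied by
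Minda~\cite{Minda}.

Ahlfors~\cite{Ahlfors} showed that $B_2\geq\sqrt3/4$ and $L\geq1/2$.  A
covering of the plane branched over the triangular lattice, and the universal
covering of the complement of that lattice, give
\begin{equation}\label{eq:upper}
\begin{aligned}
 B_2&\leq\AG=\frac{\Gamma(1/3)\Gamma(11/12)}{\Gamma(1/4)\sqrt{1+\sqrt3}}
      =0.4718616\ldots,\\
 L&\leq\AR=\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.5432589\ldots.
\end{aligned}
\end{equation}
These examples are due to Ahlfors and Grunsky~\cite{AhlforsGrunsky} and to
Rademacher~\cite{Rademacher}, who expected them to be extremal.  Baernstein and
Vinson~\cite{BaernsteinVinson} established local minimality properties of
both.

There has been recent progress on both sides.  With computer assistance,
Wikstr\"om obtained $B_2>0.4483$ in~\cite{WikstromBloch} and
$L\geq B_\infty>0.51$ in~\cite{WikstromLandau}, the paper from which the
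present work started.  A further bound $B_2\geq0.4528$, due to Zeng, is
reported in~\cite{MathWorld}.  Zhang~\cite{Zhang} disproved the
Ahlfors--Grunsky conjecture by showing that $B_2<\AG$.  Rademacher's conjecture
is open.  Exact constants are known in related problems, notably for spherical
discs (Bonk and Eremenko~\cite{BonkEremenko}) and for annuli and real intervals
(Baernstein, Eremenko, Fryntov and Solynin~\cite{BEFS}).  However, we know of
no earlier covering theorem for all normalized functions in which either number
in~\eqref{eq:upper} is proved to be the sharp constant.

We show that both conjectures become true when a crescent is removed from the
disc.  For $p\in\C$, $\abs\xi=1$, $R>0$ and $\pi/6\leq\alpha\leq\pi/2$, the
\emph{lens} with base $p$ and radius $R$ is the intersection of open discs
\[
 \Lambda_\alpha(p,\xi,R)=D(p+R\xi,R)\cap D(p,2R\sin\alpha).
\]
Its boundary contains an arc of angle $4\alpha$ of the circle of radius $R$,
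with midpoint $p$.  For $\alpha=\pi/2$ the lens is the whole disc.  For
$\alpha=\pi/3$ it is shown in Figure~\ref{fig:lens}, and its area is
$(7\pi/6-\sqrt3/2)R^2>0.89\pi R^2$.

A lens is \emph{anchored} for $f$ if it carries an inverse branch of $f$ that
does not extend, as an inverse branch, to any neighbourhood of the base.  Let
$r_\alpha(f)$ be the supremum of the radii of anchored lenses.  Let
$\lambda_\alpha(f)$ be the supremum of the radii of lenses in $f(\D)$ whose
base is not in $f(\D)$, with $\lambda_\alpha(f)=\infty$ if $f(\D)=\C$.  Define
$B_m(\alpha)$ and $L(\alpha)$ as above, using $r_\alpha$ and $\lambda_\alpha$.
Both are non-increasing in $\alpha$.  A maximal disc always has a singular
point on its boundary, so $B_m(\pi/2)=B_m$ and $L(\pi/2)=L$.

\begin{theorem}\label{thm:main}
We have
\[
 B_2(\pi/3)=\AG,\qquad B_\infty(\pi/3)=L(\pi/3)=\AR .
\]
Up to automorphisms of $\D$ and similarities of $\C$, the first infimum is
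attained only by the Ahlfors--Grunsky function, and the other two only by
Rademacher's covering map.
\end{theorem}

In particular, for every $R<\AR$ the image of every normalized function
contains a disc of radius $R$ except for a crescent holding less than $11\%$ of
its area.  For $R<\AG$ such a set is covered univalently, although
by~\cite{Zhang} the whole disc need not be.  Rademacher's conjecture is
equivalent to the statement that $L(\alpha)$ is constant on $[\pi/3,\pi/2]$.
We do not prove this, and we do not improve the numerical bounds for full
discs.

Theorem~\ref{thm:main} is a case of the following result.  Put
$\sigma=\alpha/\pi$, $\tau=(\frac12-\sigma)/m$ and
\begin{equation}\label{eq:A}
 A_m(\alpha)=\frac{\Gamma(1-\sigma)\Gamma(\frac12-\sigma)}{4^{\sigma}\sqrt\pi}
 \left(\frac{\Gamma(\frac12+\sigma+\tau)\,\Gamma(\frac12+\sigma-\tau)}
            {\Gamma(\frac12-\sigma+\tau)\,\Gamma(\frac12-\sigma-\tau)}
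 \right)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:general}
For $2\leq m\leq\infty$ and $\pi/6\leq\alpha<\pi/2$,
\[
 B_m(\alpha)\geq A_m(\alpha),\qquad L(\alpha)\geq A_\infty(\alpha).
\]
Both are equalities for $\alpha=\pi/3$, $\pi/4$ and $\pi/6$.  In these cases
the extremal function is unique up to automorphisms of $\D$ and similarities of
$\C$.
\end{theorem}

As $\alpha\to\pi/2$, the number $A_m(\alpha)$ tends to
$\frac12\sqrt{1-m^{-2}}$.  Ahlfors' lower bounds and the conjectured
values~\eqref{eq:upper} are therefore instances of a single inequality.

The method also shows that the triangular lattice is globally optimal in two
problems about point sets.  Let $\rho_E$ be the hyperbolic density of
$\C\setminus E$, normalized so that the density of $\D$ is
$(1-\abs z^2)^{-1}$.

\begin{theorem}\label{thm:sets}
Let $E\subset\C$ be a closed discrete set with at least two points.
\begin{enumerate}
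\item[\textup{(a)}] If $E$ is the vertex set of a Delaunay triangulation of the
plane with all edges of length at most $\sqrt3$, then $\inf\rho_E\geq\AR$.
\item[\textup{(b)}] If distinct points of $E$ are at least $\sqrt3$ apart, then
$\inf\rho_E\leq\AR$.  Indeed, $\rho_E(w)\leq\AR$ whenever $\dist(w,E)\geq1$.
\end{enumerate}
The triangular lattice of side $\sqrt3$ satisfies both hypotheses, so both
bounds are sharp.
\end{theorem}

Our framework is Ahlfors' method of supporting metrics~\cite{Ahlfors}.  His
metric depends only on the distance to the nearest singular point.  Ours
depends on a pair of singular points, and is assembled from rotated and
reflected pieces of the metric of the expected extremal.  The pieces are placed
so that every crease contributes negative curvature.  The required signs all
follow from the maximum principle.

\subsection*{Plan of the proof}

\begin{enumerate}
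\item[(i)] \emph{The model} (Section~\ref{sec:triangle}).  A Schwarz triangle
map puts a hyperbolic metric on a Euclidean right triangle.  Its density
decreases with the distance from one end of the hypotenuse and increases with
the distance from the other (Lemma~\ref{lem:gradient}).

\item[(ii)] \emph{Pairs of points} (Section~\ref{sec:rhombi}).  Two points at
distance at most $2\sin\alpha$ span a rhombus with unit sides.  We transplant
the model to this rhombus and obtain a metric of curvature at most $-4$ whose
boundary values do not depend on the pair (Lemma~\ref{lem:rhombus}).

\item[(iii)] \emph{The global metric} (Section~\ref{sec:global}).  If $f$ has
no anchored lens of radius $1$, the rhombi spanned by singular points cover its
Riemann surface.  The supremum of their metrics satisfies Ahlfors' inequality
(Proposition~\ref{prop:ahlfors}).

\item[(iv)] \emph{Equality} (Section~\ref{sec:extremal}).  For the regular
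tilings the model continues by reflection to an extremal function, and the
strong maximum principle gives uniqueness.
\end{enumerate}

Theorem~\ref{thm:sets} is proved in Section~\ref{sec:sets}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
 \begin{scope}[scale=1.7]
  \draw[dashed] (0,0) circle (1);
  \filldraw[fill=black!15] (60:1) arc[start angle=60,end angle=300,radius=1]
     arc[start angle=-30,end angle=30,radius=1.732] -- cycle;
  \draw[dotted] (180:1)--(60:1)--(300:1)--cycle;
  \foreach \t in {60,180,300} \fill (\t:1) circle (0.025);
  \node[left] at (180:1) {$p$};
 \end{scope}
 \begin{scope}[xshift=4.6cm,yshift=0.35cm,scale=2.8]
  \fill[black!15] (0,0)--(30:1)--(-20:0.643)--cycle;
  \draw (0,0)--(30:1)--(0.866,0)
     arc[start angle=0,end angle=-60,radius=0.866] -- cycle;
  \draw[dashed] (0,0)--(0.866,0);
  \draw (0,0)--(-20:0.643)--(30:1);
  \node[left] at (0,0) {$0$};
  \node[right] at (30:1) {$c$};
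  \node[right] at (0.866,0) {$h$};
  \node[below] at (-20:0.643) {$\omega$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the lens for $\alpha=\pi/3$ inside its disc.  Right: the
triangle $T$ above the dashed line, the sector added to it in
Section~\ref{sec:rhombi}, and the image of a quarter of a rhombus (shaded).}
\label{fig:lens}
\end{figure}

\section{The metric of a right triangle}\label{sec:triangle}

Fix $m$ and $\pi/6\leq\alpha<\pi/2$, and put
\[
 A=A_m(\alpha),\qquad\beta=\frac\pi2-\alpha,\qquad
 h=\cos\beta=\sin\alpha\geq\frac12,\qquad c=e^{i\beta}.
\]
Let $T$ be the closed triangle with vertices $0,h,c$, whose angles are
$\beta,\pi/2,\alpha$.  Let $T'\subset\D$ be a hyperbolic triangle with
corresponding angles $\beta/m,\pi/2,\alpha$, the first vertex being ideal if
$m=\infty$.  Let $G:T\to T'$ be the conformal map respecting the vertices, and
set
\[
 V=\log\frac{\abs{G'}}{1-\abs G^2},\qquad\text{so that}\qquad
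 \Delta V=4e^{2V}.
\]
The function $V$ does not depend on the position of $T'$.  We write
$z=x+iy=re^{i\theta}$, regard gradients as complex numbers, and denote the real
scalar product by $\ip\cdot\cdot$.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[\textup{(a)}] The function $V$ continues real-analytically across each
open side of $T$, and is even under reflection in that side.
\item[\textup{(b)}] It is of class $C^1$ on $T\setminus\{0\}$, with
$\nabla V(h)=\nabla V(c)=0$ and $V(c)=\log A$.
\item[\textup{(c)}] As $r\to0$ we have $V_\theta=O(r^3)$ and
$rV_r\to\frac1m-1$.  Moreover $V=(\frac1m-1)\log r+O(1)$ if $m<\infty$, and
$V=-\log(2r\log(1/r))+o(1)$ if $m=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the reflection principle.  The same principle gives the form of $G$
at the vertices.  Below, $H$ denotes a function holomorphic near $0$ with
$H(0)\neq0$.

Two reflections extend $G$ conformally across $h$, and $\nabla V(h)=0$ by
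symmetry.  If $G(c)=0$, then $G(z)=(z-c)H((z-c)^{\pi/\alpha})$ near $c$.  Since
$\pi/\alpha>2$, the function $V$ has a limit at $c$ and $\nabla V\to0$ there.

If $m<\infty$ and $G(0)=0$, then $G(z)=z^{1/m}H(z^{\pi/\beta})$ near $0$.  If
$m=\infty$, place $T'$ in the upper half-plane with two vertical sides at
distance $\beta$.  Then $Q=e^{iG}$ has the form $zH(z^{\pi/\beta})$, and
$e^V=\abs{Q'}/(2\abs Q\log(1/\abs Q))$.  Since $\pi/\beta\geq3$, these formulas
give (c).

The computation of $V(c)$ is classical.  Take $G(c)=0$, and parametrize $T$ by
$t$ in the upper half-plane so that $t=0,1,\infty$ correspond to $c,h,0$.  The
hypotenuse has length $1$, so the Schwarz--Christoffel formula gives
\[
 \abs{z-c}\sim\frac{\sqrt\pi\,\abs t^\sigma}
 {\Gamma(1+\sigma)\Gamma(\frac12-\sigma)}\qquad(t\to0).
\]
With $s_\pm=(\sigma\pm\tau)/2$, Schwarz's formula for the triangle map reads
\[
 G=\nu\,t^\sigma\,
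 \frac{{}_2F_1(\frac14+s_+,\frac14+s_-;1+\sigma;t)}
      {{}_2F_1(\frac14-s_+,\frac14-s_-;1-\sigma;t)}
\]
for a constant $\nu$.  The hyperbolic law of cosines and the reflection formula
for $\Gamma$ give
\[
 \abs{G(h)}^2=\frac{\cos\pi\tau-\sin\pi\sigma}{\cos\pi\tau+\sin\pi\sigma}
 =\prod_\pm\frac{\Gamma(\frac14+s_\pm)\Gamma(\frac34-s_\pm)}
                {\Gamma(\frac14-s_\pm)\Gamma(\frac34+s_\pm)} .
\]
Evaluating the hypergeometric functions at $t=1$ by Gauss's formula and using
the duplication formula, we obtain
\[
 \abs\nu=4^{-\sigma}\frac{\Gamma(1-\sigma)}{\Gamma(1+\sigma)}
 \prod_\pm\left(\frac{\Gamma(\frac12+2s_\pm)}{\Gamma(\frac12-2s_\pm)}
 \right)^{1/2}.
\]
Hence $e^{V(c)}=\lim_{z\to c}\abs{G(z)}/\abs{z-c}$ is the number~\eqref{eq:A}.
\end{proof}

The next lemma contains all the further information about $V$ that we need.
Related results on where the distortion of a triangle map is extremal were
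proved by Bonk and Cherry~\cite{BonkCherry}.  The idea of controlling two
partial derivatives together comes from work on Neumann eigenfunctions;
compare~\cite{AtarBurdzy}.

\begin{lemma}[direction of the gradient]\label{lem:gradient}
On $T\setminus\{0\}$,
\begin{equation}\label{eq:signs}
 V_x\leq0,\qquad V_y\leq0,\qquad V_\theta\leq0,\qquad
 \ip{\nabla V}{i(z-c)}\leq0 .
\end{equation}
Consequently, off the hypotenuse,
\begin{equation}\label{eq:cone}
 \nabla V(z)=-\kappa_0(z)\,z+\kappa_1(z)\,(z-c)
 \qquad\text{with }\kappa_0,\kappa_1\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The equation $\Delta V=4e^{2V}$ is invariant under Euclidean motions.  Hence
the derivative $Z$ of $V$ along any infinitesimal translation or rotation
satisfies $\Delta Z=8e^{2V}Z$.  Such a function has no positive interior local
maximum.

Put $X=V_x/\cos\beta$ and $Y=V_y/\sin\beta$, and suppose that
$M=\sup\max(X,Y)$ is positive.  Both functions vanish at $h$ and $c$.  Since
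\[
 V_x=V_r\cos\theta-r^{-1}V_\theta\sin\theta,\qquad
 V_y=V_r\sin\theta+r^{-1}V_\theta\cos\theta,
\]
Lemma~\ref{lem:model}(c) shows that their upper limits at $0$ are at most $0$.
So $M$ is attained on an open side of $T$.

On $(0,h)$ we have $Y=0$, while $X$ is even under reflection, so a maximum of
$X$ there would be an interior local maximum of its continuation.  On $(h,c)$
the same holds with $X$ and $Y$ interchanged.  On the hypotenuse $\nabla V$ is
parallel to $c$, so $X=Y$.  If $M$ were attained there, it would also be the
maximum of
\[
 X\cos^2\beta+Y\sin^2\beta=\ip{\nabla V}{c},
\]
which is even under reflection in the hypotenuse.  This is again impossible.
Thus $V_x\leq0$ and $V_y\leq0$.

The function $V_\theta=xV_y-yV_x$ vanishes on the two sides through $0$, tends
to $0$ at $0$, and equals $hV_y\leq0$ on the third side.  Hence
$V_\theta\leq0$.  The function $Z=\ip{\nabla V}{i(z-c)}$ vanishes on the two
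sides through $c$, equals $V_x\sin\beta\leq0$ on $(0,h)$, and equals
$V_r\sin(\beta-\theta)+o(1)$ near $0$.  Hence $Z\leq0$.

Off the hypotenuse the vectors $z$ and $z-c$ are independent, which determines
$\kappa_0$ and $\kappa_1$.  Their signs follow from
$V_\theta=-\kappa_1r\sin(\beta-\theta)$ and $Z=-\kappa_0r\sin(\beta-\theta)$.
\end{proof}

We write $U(r)=V(rc)$, $0<r\leq1$, for the values on the hypotenuse.
By~\eqref{eq:signs}, $V$ is non-increasing along rays from $0$.  In particular
\begin{equation}\label{eq:U}
 U\text{ is non-increasing},\qquad U\geq U(1)=\log A .
\end{equation}

\section{Subsolutions on rhombi}\label{sec:rhombi}

Enlarge $T$ by a circular sector:
\[
 \widehat T=T\cup\{re^{i\theta}:0\leq r\leq h,\ -\alpha\leq\theta\leq0\}.
\]
This set is convex, because its angle at $0$ is $\pi/2$ and the arc is tangent
to $[h,c]$.  On the sector put $V(re^{i\theta})=V(r)$.  Since $V_\theta=0$ on
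$(0,h]$, the extended function is $C^1$ on $\widehat T\setminus\{0\}$.  It
satisfies~\eqref{eq:cone}, with $\kappa_1=0$ on the sector.

On $T$ we have $V_\theta\leq0$, with equality for $\theta=0$.  So the original
function has $V_{\theta\theta}\leq0$ on $(0,h)$, and on the sector
\begin{equation}\label{eq:sector}
 \Delta V=V_{rr}+r^{-1}V_r\geq4e^{2V}.
\end{equation}
Monotonicity in $r$ and $\theta$ also gives
\begin{equation}\label{eq:bounds}
 U(\abs z)\leq V(z)\leq V(\min(\abs z,h)),\qquad z\in\widehat T\setminus\{0\}.
\end{equation}

For $0<\abs{p-q}<2$, let $\Diamond(p,q)$ be the closed rhombus with unit sides
that has $p$ and $q$ as opposite vertices.  We call its other two vertices the
\emph{apexes}.  Its angle at $p$ is $2\vartheta$, where
$\cos\vartheta=\abs{p-q}/2$.  The diagonals divide it into four right
triangles, the \emph{quarters}.  On each quarter let $\iota$ be the isometry
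that sends the vertex $p$ or $q$ to $0$, the apex to $c$, and the centre of the
rhombus to
\[
 \omega=e^{i(\beta-\vartheta)}\cos\vartheta .
\]
The four isometries agree on the diagonals.  They send the sides of the
rhombus, and no other points, to the hypotenuse $[0,c]$.

\begin{definition}\label{def:pair}
A pair $p,q$ is \emph{short} if $0<\abs{p-q}\leq2h$.  For a short pair we put
\[
 v_{pq}=V\circ\iota\qquad\text{on }\Diamond(p,q)\setminus\{p,q\}.
\]
\end{definition}

Shortness means that $\beta\leq\vartheta<\pi/2$.  Then $\omega$ lies in the
added sector, so $\iota$ takes its values in the convex set $\widehat T$ and
the definition makes sense.  The value $v_{pq}(w)$ is jointly continuous in
$p,q,w$.

\begin{lemma}\label{lem:rhombus}
Let $p,q$ be a short pair and put $r=\min(\abs{w-p},\abs{w-q})$.
\begin{enumerate}
\item[\textup{(a)}] We have $U(r)\leq v_{pq}(w)\leq V(\min(r,h))$, and
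$v_{pq}(w)=U(r)$ on the boundary of the rhombus.
\item[\textup{(b)}] In the interior of the rhombus,
$\Delta v_{pq}\geq4e^{2v_{pq}}$ in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\abs{\iota(w)}=r$, part (a) follows from~\eqref{eq:bounds}.

On each quarter, $v_{pq}$ is $C^1$ and piecewise smooth, and it satisfies the
inequality in (b) by~\eqref{eq:sector}.  By Green's formula it remains to show
that on both legs of the triangle $0,\omega,c$ the derivative of $V$ along the
inner normal is non-negative.  On $(0,\omega]$ the gradient is radial, so that
derivative is zero.  On $[\omega,c)$ the inner normal has the direction of
$-\omega$, and $z-c$ is orthogonal to $\omega$.  By~\eqref{eq:cone},
\[
 \ip{\nabla V}{-\omega}=\kappa_0\ip z\omega=\kappa_0\abs\omega^2\geq0.\qedhere
\]
\end{proof}

On a Riemann surface one singular point can hide another.  The next lemma says
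that nothing is lost by passing to the nearer one.

\begin{lemma}[moving the pair inwards]\label{lem:move}
Let $p,q$ be a short pair, let $w$ be an interior point of $\Diamond(p,q)$, and
let $p'\in(w,p]$ and $q'\in(w,q]$.
\begin{enumerate}
\item[\textup{(a)}] If $v_{pq}(w)>U(\min(\abs{w-p'},\abs{w-q'}))$, then $p',q'$
is short, $w$ is interior to $\Diamond(p',q')$, and
$v_{p'q'}(w)\geq v_{pq}(w)$.
\item[\textup{(b)}] If $p',q',w'$ are sufficiently close to $p,q,w$, then
$p',q'$ is short, $w'$ is interior to both rhombi, and
$v_{p'q'}(w')\geq v_{pq}(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) put $w'=w$.  Let $p_t=p+t(p'-p)$ and $q_t=q+t(q'-q)$ for
$0\leq t\leq1$.  These points are distinct, since $p$ and $q$ lie on different
rays from $w$.  Their velocities $\dot p,\dot q$ are non-negative multiples of
$w-p$ and $w-q$.

Consider an initial interval of $t$ on which $w'$ is interior to
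$\Diamond(p_t,q_t)$ and on which
\begin{equation}\label{eq:inward}
 \ip{w-p}{\zeta-p_t}\geq0,\qquad\ip{w-q}{\zeta-q_t}\geq0
\end{equation}
for every apex $c_t$ nearest to $w'$ and every $\zeta$ in the triangle
$p_t,q_t,c_t$.  This triangle contains $w'$.  We claim that on such an interval
the pair stays short and $v_{p_tq_t}(w')$ is non-decreasing.

Taking $\zeta=q_t$ and $\zeta=p_t$ in~\eqref{eq:inward} shows that
$\abs{p_t-q_t}$ does not increase.  Taking $\zeta=w'$ shows that the distance
$r(t)$ from $w'$ to $\{p_t,q_t\}$ does not increase.  Differentiating
$\abs{c_t-p_t}=\abs{c_t-q_t}=1$ gives
\[
 \ip{\dot c_t}{c_t-p_t}=\ip{\dot p}{c_t-p_t}\geq0,\qquad
 \ip{\dot c_t}{c_t-q_t}=\ip{\dot q}{c_t-q_t}\geq0 .
\]
The vector $c_t-w'$ is a non-negative combination of $c_t-p_t$ and $c_t-q_t$,
so $\ip{\dot c_t}{c_t-w'}\geq0$.  Thus the distance $s(t)$ from $w'$ to the
nearer apex does not decrease.  The point $z_t=\iota(w')$, formed with the pair
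$p_t,q_t$, describes a locally Lipschitz path in $\widehat T$ off the
hypotenuse, with $\abs{z_t}=r(t)$ and $\abs{z_t-c}=s(t)$.  By~\eqref{eq:cone},
\[
 \frac{d}{dt}V(z_t)=-\kappa_0\,r\dot r+\kappa_1\,s\dot s\geq0
\]
almost everywhere.  This proves the claim.

(a) As long as $w$ is interior, $w-p$ points from $p_t$ into the triangle
$p_t,q_t,c_t$, whose angle at $p_t$ is acute.  The same holds at $q_t$, so
\eqref{eq:inward} is satisfied.  If $w$ reached the boundary of the rhombus at
a first time $t_0\leq1$, the claim and Lemma~\ref{lem:rhombus}(a) would give
$v_{pq}(w)\leq U(r(t_0))\leq U(r(1))$, contrary to the hypothesis.  So the
claim applies on $[0,1]$.

(b) For $t=0$ and $w'=w$, acuteness makes the first inequality
in~\eqref{eq:inward} strict at $\zeta=q,c_0$ and the second strict at
$\zeta=p,c_0$.  These strict inequalities, and the condition that $w'$ be
interior, persist under small perturbations.  Again the claim applies on
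$[0,1]$.
\end{proof}

\section{From rhombi to schlicht lenses}\label{sec:global}

Let $f\in\Fm$, and let $\D^*$ be $\D$ with the critical points of $f$ removed.
For $a\in\D^*$, let $S(a)$ be the set of $w\in\C$ such that the inverse germ
sending $f(a)$ to $a$ continues, as an inverse branch, along the segment
$[f(a),w]$.  This is an open set, star-shaped about $f(a)$, on which the
continuations define an inverse branch $\Phi_a$; see for instance the lemma on
radial continuation in~\cite[Section~4]{WikstromLandau}.  By Liouville's
theorem $S(a)\neq\C$.

If $N\subset S(a)$ is a convex open set containing $f(a)$, then
\begin{equation}\label{eq:convex}
 N\subset S(a')\quad\text{and}\quad\Phi_{a'}=\Phi_a\text{ on }N,
 \qquad\text{for all }a'\in\Phi_a(N).
\end{equation}
It follows that $\{(a,w):w\in S(a)\}$ is open, and that
\[
 d(a)=\dist\bigl(f(a),\C\setminus S(a)\bigr)
\]
is positive and continuous.  A \emph{tip} at $a$ is a point $p\notin S(a)$ with
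$[f(a),p)\subset S(a)$.  A short pair $p,q$ is \emph{admissible} at $a$ if
$p,q\notin S(a)$ and $f(a)\in\Diamond(p,q)$.  We do not require the rhombus to
carry an inverse branch.

For the rest of this section we assume that \emph{$f$ has no anchored lens of
radius $1$}.

\begin{lemma}[the rhombi cover]\label{lem:cover}
For every $a\in\D^*$ we have $d(a)<1$, and there is an admissible pair of tips
$p,q$ such that $\abs{f(a)-p}=d(a)$ and $f(a)$ is interior to $\Diamond(p,q)$.
\end{lemma}

\begin{proof}
Put $w=f(a)$ and choose $p\notin S(a)$ with $\abs{w-p}=d(a)$.  Then $p$ is a
tip.  Let $\xi=(w-p)/d(a)$ and $\Lambda=\Lambda_\alpha(p,\xi,1)$.  The final
part of the segment $[w,p)$ lies in $\Lambda$.  If $\Lambda$ were contained in
$S(a)$, the branch $\Phi_a$ would therefore make it an anchored lens.  So there
is a point $q\in\Lambda\setminus S(a)$.

If $d(a)\geq1$ we would have $\Lambda\subset D(w,d(a))\subset S(a)$.  Hence
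$d(a)<1\leq2h$, and $w\in\Lambda$.  Since $\Lambda$ is convex, we may take $q$
to be a tip.  As $q\in\Lambda$, the pair $p,q$ is short and
$\abs{q-p-\xi}<1$.  The last inequality says that the angle between $\xi$ and
$q-p$ is less than $\vartheta=\arccos(\abs{p-q}/2)$.  Thus $w$ lies strictly
inside the angle of the rhombus at $p$.  Since $\abs{w-p}\leq\abs{w-q}$, it is
interior to the rhombus.
\end{proof}

Define
\[
 v(a)=\sup\{v_{pq}(f(a)):p,q\text{ admissible at }a\},\qquad a\in\D^*.
\]
Lemmas~\ref{lem:rhombus}(a) and~\ref{lem:cover} give
\begin{equation}\label{eq:vbounds}
 \log A\leq U(d(a))\leq v(a)\leq V(\min(d(a),h)).
\end{equation}

\begin{lemma}[supporting pairs]\label{lem:support}
The function $v$ is upper semicontinuous.  For every $a\in\D^*$ there is a
short pair $p,q$ such that $f(a)$ is interior to $\Diamond(p,q)$ and
$v\geq v_{pq}\circ f$ near $a$, with equality at $a$.
\end{lemma}

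\begin{proof}
Put $w=f(a)$.

\emph{Limits of pairs.}  Let $a_j\to a$ and let $p_j,q_j$ be admissible at
$a_j$.  These points are within distance $2$ of $f(a_j)$, so along a
subsequence they converge to points $p,q$, and $p,q\notin S(a)$.  If $p\neq q$,
the limit pair is admissible at $a$ and $v_{p_jq_j}(f(a_j))\to v_{pq}(w)$.  If
$p=q$, then $\omega\to0$ and the triangles $0,\omega,c$ collapse to the
hypotenuse.  The values then tend to $U(\abs{w-p})\leq U(d(a))$.  In both cases
the limit is at most $v(a)$, which proves upper semicontinuity.

\emph{An optimal pair of tips.}  We show that $v(a)=v_{pq}(w)$ for an
admissible pair of tips whose rhombus has $w$ in its interior.  If
$v(a)=U(d(a))$, the pair of Lemma~\ref{lem:cover} will do.  If
$v(a)>U(d(a))$, the previous step with $a_j=a$ shows that the supremum is
attained by some admissible pair.  By Lemma~\ref{lem:rhombus}(a), $w$ is
interior to its rhombus.  Replace each of the two points by the tip on the
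segment joining it to $w$.  Tips are at distance at least $d(a)$ from $w$, so
Lemma~\ref{lem:move}(a) applies and the new pair has the required properties.

\emph{Support.}  Fix such a pair $p,q$, and let $a'$ be close to $a$.
By~\eqref{eq:convex}, $\Phi_{a'}=\Phi_a$ near $w$.  The segment $[w,p]$ is not
contained in $S(a')$, since otherwise $\Phi_{a'}$ would continue $\Phi_a$ along
it to $p$.  Choose $p'\in(w,p]\setminus S(a')$, and likewise
$q'\in(w,q]\setminus S(a')$.  As $a'\to a$, every limit point of $p'$ lies in
$[w,p]\setminus S(a)=\{p\}$, and similarly $q'\to q$.  By
Lemma~\ref{lem:move}(b), the pair $p',q'$ is admissible at $a'$ and
\[
 v(a')\geq v_{p'q'}(f(a'))\geq v_{pq}(f(a')).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ahlfors}
If $f\in\Fm$ has no anchored lens of radius $1$, then
\[
 e^{v(a)}\abs{f'(a)}\leq\frac1{1-\abs a^2},\qquad a\in\D^*.
\]
In particular $\abs{f'(0)}\leq1/A$.
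\end{proposition}

\begin{proof}
We follow Ahlfors.  Choose $t<1$ such that $f$ has no critical point on
$\abs a=t$, and put
\[
 \rho_t(a)=\frac{t}{t^2-\abs a^2},\qquad
 \psi=v+\log\abs{f'}-\log\rho_t\qquad(a\in\D^*,\ \abs a<t).
\]
Then $\psi$ is upper semicontinuous and tends to $-\infty$ as $\abs a\to t$.

Let $a_0$ be a critical point, of local degree $k\geq m$.  In a suitable local
coordinate $f-f(a_0)$ is a $k$th power, so $d(a)\geq\abs{f(a)-f(a_0)}$ for $a$
near $a_0$.  By~\eqref{eq:vbounds} and Lemma~\ref{lem:model}(c),
\[
 v(a)+\log\abs{f'(a)}\leq\Bigl(\frac km-1\Bigr)\log\abs{a-a_0}+O(1).
\]
Thus $\psi$ is bounded above near $a_0$.

Suppose that $\psi(a)>0$.  Replace $v$ in the definition of $\psi$ by the
function $v_{pq}\circ f$ of Lemma~\ref{lem:support}.  We obtain a continuous
function $\widetilde\psi\leq\psi$ near $a$, with equality at $a$.  By
Lemma~\ref{lem:rhombus}(b),
\[
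 \Delta\widetilde\psi\geq4\rho_t^2\bigl(e^{2\widetilde\psi}-1\bigr)>0
\]
near $a$.  Hence $\max(\psi,0)$ has the local sub-mean value property at every
point of its domain, and is subharmonic there.  It extends subharmonically
across the finitely many critical points, and it vanishes near $\abs a=t$.
Therefore $\psi\leq0$.  Let $t\to1$.  The last assertion follows
from~\eqref{eq:vbounds}.
\end{proof}

\section{The extremal functions}\label{sec:extremal}

Let $\alpha=\pi/n$ with $n\in\{3,4,6\}$, so that $\beta$ is $\pi/6$, $\pi/4$ or
$\pi/3$.  Then $T$ tiles the plane by reflections and $T'$ tiles $\D$.  Take
$G(c)=0$.  The map $G^{-1}$ continues to a holomorphic function $F$ on $\D$
with $\abs{F'(0)}=1/A$.  The orbit $E_n$ of the vertex $0$ is the vertex set of
the tiling by regular $n$-gons of circumradius $1$ and side $2h$.  The function
$F$ is a covering over $\C\setminus E_n$.  It has local degree $m$ at every
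point over $E_n$ if $m<\infty$, and omits $E_n$ if $m=\infty$.  In particular
$F\in\Fm$.

\begin{lemma}\label{lem:sharp}
We have $r_\alpha(F)\leq1$.  If $m=\infty$, then also
$\lambda_\alpha(F)\leq1$.
\end{lemma}

\begin{proof}
A lens $\Lambda_\alpha(p,\xi,R)$ counted by either quantity contains no point
of $E_n$.  Its base $p$ belongs to $E_n$, by the covering property.  The
neighbours of $p$ in the tiling lie at distance $2h$, in directions spaced
$2\beta$ apart.  For one of them, $q$, the angle between $q-p$ and $\xi$ is at
most $\beta$.  If $R>1$, then $\abs{q-p}<2Rh$ and
\[
 \abs{q-p-R\xi}^2\leq4h^2-4h^2R+R^2<R^2,
\]
so $q$ would lie in the lens.
\end{proof}

\begin{proposition}[uniqueness]\label{prop:unique}
Let $f\in\Fm$ satisfy $r_\alpha(f)\leq1$ and $\abs{f'(0)}=1/A$.  Then $f$
differs from $F$ by an automorphism of $\D$ and a Euclidean motion.
\end{proposition}

\begin{proof}
Put $u(a)=-\log\bigl((1-\abs a^2)\abs{f'(a)}\bigr)$.  For $R>1$,
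Section~\ref{sec:global} applies to $f/R$.  Let $v_R$ be the function $v$ of
$f/R$, minus $\log R$.  Then $\psi_R=v_R-u$ satisfies $\psi_R\leq0$ and
$\psi_R(0)\geq-\log R$.  Also $d\leq1$.  For $f$ itself, let $v^*(a)$ be the
supremum of $U(d(a))$ and of the values $v_{pq}(f(a))$ over all admissible
pairs.  Scaling these pairs and letting $R\to1$ shows that $v^*\leq u$.  The
first step in the proof of Lemma~\ref{lem:support} shows that
\begin{equation}\label{eq:limsup}
 \limsup_{R\to1,\ a'\to a}v_R(a')\leq v^*(a).
\end{equation}

Choose $\delta>0$ such that $f$ has no critical point in $\abs a<\delta$.  We
claim that $v^*=u$ for $0<\abs a<\delta$.  Otherwise~\eqref{eq:limsup} gives
$\eta>0$ and an arc of a circle $\abs a=s<\delta$ on which $\psi_R\leq-\eta$
for all $R$ near $1$.  Let $\chi$ solve $\Delta\chi=8(1-\abs a^2)^{-2}\chi$ in
$\abs a<s$, with continuous boundary values in $[-\eta,0]$ that vanish off the
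arc but not identically.  Then $\chi(0)<0$.  The supporting functions of
$\psi_R$ are subsolutions of this linear equation, because $e^{2x}-1\geq2x$.
So $\psi_R-\chi$ has no positive maximum, and $-\log R\leq\chi(0)$.  This is
false for $R$ near $1$, and the claim follows.

Near $0$, regard $u$ as a function of $w=f(a)$.  It is a real-analytic solution
of $\Delta u=4e^{2u}$.  We show that on some open set it is congruent to the
function $V$ on $T$.

Suppose first that $u=U(d)$ for $0<\abs a<\delta$.  Let $p$ be a tip at $0$
nearest to $f(0)$.  Near $f(0)$ we have $d\leq\abs{w-p}$, with equality on the
segment $(f(0),p)$.  Hence $u-U(\abs{w-p})$ is non-negative near a piece of
this segment and vanishes on it.  So $u$ has there the Cauchy data that $V$ has
on the hypotenuse, and an analytic solution is determined by its Cauchy data.

Otherwise $v^*(a)>U(d(a))$ at some such $a$.  The proof of
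Lemma~\ref{lem:support} then gives a function $v_{pq}$ touching $u$ from below
at an interior point of its rhombus.  By the strong maximum principle
$u=v_{pq}$ near that point.  Thus on some open set $u$ is either congruent to
$V$ on $T$, or congruent to $V(\abs z)$.  In the second case it has on a radial
segment the Cauchy data that $V$ has on $(0,h)$, and we conclude as before.

Since the construction of $F$ is symmetric under reflections, the congruence
may be taken to preserve orientation.  After this motion, a local inverse of
$f$ and a local inverse of $F$ pull the hyperbolic metric back to the same
metric.  They therefore differ by an automorphism of $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $f\in\Fm$ with $f'(0)\neq0$, and let $0<R<A\abs{f'(0)}$.  By
Proposition~\ref{prop:ahlfors}, $f/R$ has an anchored lens of radius $1$.
Hence
\begin{equation}\label{eq:final}
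 r_\alpha(f)\geq A_m(\alpha)\abs{f'(0)}.
\end{equation}

Now let $f$ be any holomorphic function with $f'(0)=1$.  If it omits at most
one value, then $\lambda_\alpha(f)=\infty$.  Otherwise let $P:\D\to f(\D)$ be
a universal covering map with $P(0)=f(0)$.  By Schwarz's lemma
$\abs{P'(0)}\geq1$, with equality only if $f$ is $P$ composed with a rotation.
An anchored lens for $P$ lies in $f(\D)$, and its base does not, because $P$ is
a covering.  So
\[
 \lambda_\alpha(f)\geq r_\alpha(P)\geq A_\infty(\alpha)\abs{P'(0)}
 \geq A_\infty(\alpha).
\]

For $\alpha=\pi/3,\pi/4,\pi/6$, Lemma~\ref{lem:sharp} shows that $F/F'(0)$
attains these bounds.  If $f$ attains one of them, then
Proposition~\ref{prop:unique} applies to $f/A$.  In Landau's problem this is
because equality in the last display forces $f$ to be a covering map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\pi/3$.  Six copies of $T$ around $c$ form an equilateral triangle
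of circumradius $1$, and six copies of $T'$ form a regular hyperbolic triangle
with angles $\pi/(3m)$.  So $F$ is the function of~\cite{AhlforsGrunsky} for
$m=2$ and that of~\cite{Rademacher} for $m=\infty$.  The numbers
in~\eqref{eq:upper} are the corresponding values of $1/\abs{F'(0)}=A$.  Now
apply Theorem~\ref{thm:general}.
\end{proof}

\section{Delaunay sets and separated sets}\label{sec:sets}

In this section $m=\infty$ and $\alpha=\pi/3$, so that $2h=\sqrt3$ and $A=\AR$.

\begin{proof}[Proof of Theorem~\ref{thm:sets}(a)]
From any interior point of a triangle, some side subtends an angle of at least
$2\pi/3$.  If the sides are at most $\sqrt3$, the point is therefore within
distance $1$ of a vertex.  So the Voronoi cell of each $p\in E$ lies in the
closed unit disc about $p$.

A ray from $p$ in a direction $\xi$ meets a closed side of this cell at a point
$p+t\xi$ with $t\leq1$.  That side is shared with a point $q\in E$ joined to
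$p$ by a Delaunay edge.  Thus $\abs{q-p-t\xi}=t$ and
$0<\abs{q-p}\leq\sqrt3$, and $q\in\Lambda_{\pi/3}(p,\xi,R)$ for every $R>1$.
Consequently every universal covering map $P$ of $\C\setminus E$ has
$r_{\pi/3}(P)\leq1$.  By~\eqref{eq:final},
$\rho_E(P(0))=1/\abs{P'(0)}\geq\AR$.
\end{proof}

For part (b) we use pairs with $\sqrt3\leq\abs{p-q}<2$, for which the
inequality of Lemma~\ref{lem:rhombus}(b) is reversed.  Extend $V$ by reflection
in $[h,c]$ to the triangle $T^*$ with vertices $0,2h,c$.  For such a pair
$0<\vartheta\leq\beta$.  The triangle $0,\omega,c$ then has angle at most
$\beta$ at $0$ and angle in $[\pi/3,\pi/2)$ at $c$.  So it lies in $T^*$, with
its leg $[\omega,c]$ in the reflected half.  We may again define
$v_{pq}=V\circ\iota$.

\begin{lemma}\label{lem:long}
If $\sqrt3\leq\abs{p-q}<2$, then $\Delta v_{pq}\leq4e^{2v_{pq}}$ in the
interior of $\Diamond(p,q)$, in the sense of distributions.  Moreover
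$v_{pq}\geq U(r)$, with $r$ as in Lemma~\ref{lem:rhombus}.
\end{lemma}

\begin{proof}
By~\eqref{eq:signs} and symmetry, the reflected half satisfies
$V_x\geq0\geq V_y$ and $\ip{\nabla V}{i(z-c)}\geq0$.  Hence
$V_\theta=xV_y-yV_x\leq0$ on all of $T^*$.  This gives the second assertion,
and shows that the inner normal derivative on $(0,\omega]$ is non-positive.  On
$[\omega,c)$ the inner normal has the direction of $-i(z-c)$, so the same is
true there.  Green's formula gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(b)]
Put $d(w)=\dist(w,E)$.  No point is at distance less than $1$ from three points
of $E$, since two of the three would be less than $\sqrt3$ apart.  Let
$p,q\in E$ with $0<\abs{p-q}<2$.  It follows that $p$ and $q$ are nearest
points of $E$ along the whole diagonal joining the apexes of $\Diamond(p,q)$.
So this diagonal lies on a Voronoi edge, and the two halves of the rhombus lie
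in the cells of $p$ and $q$.  In particular the rhombi have disjoint interiors,
and $d=1$ at their apexes.  Every point with $d<1$ that has two nearest points
lies on one of these diagonals.  If there are no such pairs, then $d=1$ on the
unit circle about any point of $E$.  So points with $d\geq1$ always exist.

Extend $U$ by $U(r)=\log\AR$ for $r\geq1$.  The extension is $C^1$, because
$\nabla V(c)=0$.  On $T$ we have $V_\theta\leq0$, with equality on the
hypotenuse, so $V_{\theta\theta}\geq0$ there.  Hence the radial function
$U(\abs z)$ satisfies $\Delta U\leq4e^{2U}$.

Define $\overline v=v_{pq}$ on each rhombus and $\overline v=U(d)$ elsewhere.
Values and gradients match along the sides of the rhombi.  Thus $\overline v$
is locally Lipschitz on $\C\setminus E$, and $C^1$ off the diagonals.  By
Lemma~\ref{lem:long},
\[
 \Delta\overline v\leq4e^{2\overline v},\qquad
 \overline v\geq U(d)\geq\log\AR\qquad\text{on }\C\setminus E .
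\]

Put $\psi=\log\rho_E-\overline v$.  Comparison with a disc and with a punctured
disc gives $\rho_E\leq1$ where $d\geq1$, and
$\rho_E\leq1/(2d\log(\sqrt3/d))$ where $d\leq1$.  By
Lemma~\ref{lem:model}(c), $\psi$ is bounded above and has upper limit at most
$0$ at each point of $E$.  Where $\psi>0$ we have
$\Delta\psi\geq8\AR^2\psi>2\psi$.  For $\varepsilon>0$, the function
$\psi-\varepsilon(\abs w^2+2)$ is therefore subharmonic on the set where it is
positive.  That set is relatively compact in $\C\setminus E$, so it is empty.
Letting $\varepsilon\to0$ gives $\log\rho_E\leq\overline v$.  Finally,
$\overline v=\log\AR$ where $d\geq1$.
\end{proof}

\section{Scope of the method and present limitations}

The problems of Bloch and Landau for full discs remain open.  The restriction
to short pairs is essential to our construction: for longer pairs the creases
have the opposite sign, as Lemma~\ref{lem:long} shows.  Longer pairs can be
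admitted by increasing $\alpha$, but in the limit $\alpha\to\pi/2$ this returns
only Ahlfors' bounds.  The sharpness statements concern anchored lenses.  If
the condition on the base is dropped, the lower bounds remain valid, but we do
not claim that they are optimal.

Some loss between $\alpha=\pi/3$ and $\alpha=\pi/2$ is unavoidable for an
argument that treats all $m$ alike, since Zhang's theorem~\cite{Zhang} and
Theorem~\ref{thm:main} give $B_2(\pi/2)<B_2(\pi/3)$.  For Landau's problem,
Theorem~\ref{thm:main} locates the remaining difficulty.  If $f'(0)=1$ and
$\lambda(f)<R<\AR$, then some disc of radius $R$ has an omitted value $p$ on
its boundary, and all omitted values inside it are at distance at least
$\sqrt3R$ from $p$.  We do not know whether $L(\alpha)=\AR$ for any
$\alpha>\pi/3$.

\subsection*{Tool disclosure}

This paper was written by an AI system (Claude).  No machine computation is
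used in the proofs, and decimal values are given only for orientation.

\end{document}
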